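\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\ham}{\mathrm{Ham}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\sgn}{\mathrm{sign}}

\title{Optimal quantum pattern matching\\ with up to $\sqrt{m}$ mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time a quantum algorithm needs to decide whether a pattern of length $m$ occurs in a
text of length $n$ with at most $k$ mismatches. It is known that $\Omega(\sqrt{kn})$ queries are
necessary. The problem can be solved in $\tO(k\sqrt{n})$ time, as shown by Jin and Nogler
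[SODA 2023], and in $\tO(\sqrt{kn}+\sqrt{n/m}\cdot k^2)$ time, as shown by Kociumaka, Nogler and
Wellnitz [SODA 2025]. The latter bound is optimal for $k\le m^{1/3}$. We give an algorithm
running in time
\[
\tO\big(\sqrt{kn}+\sqrt{n/m}\cdot\min\{k^{3/2},\,k\,m^{1/3}\}\big).
\]
Up to polylogarithmic factors, this settles the quantum time complexity of the problem for all
$k\le\sqrt{m}$. For every larger $k$ it improves on both earlier bounds by a polynomial factor.
\end{abstract}

\section{Introduction}

Locating a pattern in a text is among the oldest problems on strings, and in most applications the
match does not have to be perfect. In pattern matching with $k$ mismatches we are given a pattern
of length $m$ and a text of length $n$, and we look for an alignment at which they disagree in at
most $k$ positions. Landau and Vishkin~\cite{LV86} solved this problem in $\bigo(nk)$ time, and Amir
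et al.~\cite{ALP04} in $\tO(n\sqrt{k})$ time. Clifford et al.~\cite{CFPSS16} showed that near-linear
time suffices whenever $k\le\sqrt{m}$, and Gawrychowski and Uzna\'nski~\cite{GU17} unified the last
two results with an $\tO(n+nk/\sqrt{m})$ time algorithm.

A classical algorithm has to read a constant fraction of the text, but a quantum algorithm does not.
Ramesh and Vinay~\cite{RV03} find an exact occurrence in $\tO(\sqrt{n})$ time. With $k$ mismatches,
Jin and Nogler~\cite{JN23} gave an $\tO(k\sqrt{n})$ time algorithm and noted that
$\Omega(\sqrt{kn})$ queries to the input are needed. Kociumaka, Nogler and Wellnitz~\cite{KNW25}
then matched this number of queries, with a running time of
$\tO(\sqrt{kn}+\sqrt{n/m}\cdot k^2)$. Thus the query complexity is understood, but the time
complexity is known only for $k\le m^{1/3}$. The gap is already wide for $n=2m$ and $k=\sqrt{m}$.
There the lower bound is $m^{3/4}$, and neither quantum algorithm is faster than the classical one.

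\paragraph{Results.}
We solve the problem with $\tO(\sqrt{kn})$ queries and in time
$\tO(\sqrt{kn}+\sqrt{n/m}\cdot\min\{k^{3/2},km^{1/3}\})$. The algorithm finds an alignment with the
fewest mismatches, provided that their number is at most $k$. For $k\le\sqrt{m}$ the running time
is $\tO(\sqrt{kn})$, which is optimal unconditionally. So the quantum time complexity is now known
in the whole range where the bound of~\cite{CFPSS16,GU17} is near-linear.

For $k>\sqrt{m}$ we improve on the earlier bounds (see Table~\ref{tab:bounds}), but we do not close
the gap to the lower bound. Our theorem is about finding one best alignment. It does not speed up
the task of listing all occurrences.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccc}
$k$ & $m^{1/3}$ & $m^{1/2}$ & $m^{2/3}$ & $m/2$\\
\hline
best of \cite{JN23,KNW25} & $m^{2/3}$ & $m$ & $m^{7/6}$ & $m^{3/2}$\\
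this paper & $m^{2/3}$ & $m^{3/4}$ & $m$ & $m^{4/3}$\\
lower bound & $m^{2/3}$ & $m^{3/4}$ & $m^{5/6}$ & $m$
\end{tabular}
\caption{Quantum time for $n=\Theta(m)$, ignoring polylogarithmic factors.}
\label{tab:bounds}
\end{table}

\paragraph{Related work.}
The algorithms of \cite{CFPSS16,GU17} rest on a dichotomy. Either the plausible alignments are far
apart, and each of them can be checked with the kangaroo jumps of~\cite{LV86}, or the pattern has a
short approximate period. In the second case, Gawrychowski and Uzna\'nski rearrange the input into
one pair of strings with $\bigo(k)$ runs. Following Abrahamson~\cite{Abr87}, they then split the
alphabet into two parts. Letters with many runs are handled by convolution. For the other letters,
every pair of runs changes the second differences of the answer in four places. This kernel is also
the starting point of recent approximation algorithms~\cite{CJWX23,FKN26}.

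The quantum algorithm of~\cite{KNW25} builds on the observation from~\cite{KNW24} that
logarithmically many approximate occurrences reveal everything that matters about the input. It
turns these occurrences into a system of $\tO(k)$ substring equations, solves the system to obtain
a compressed equivalent instance, and runs the classical algorithm of~\cite{CKW20} on it. Each of
the last two steps takes $\tO(k^2)$ time. Subquadratic algorithms for 3SUM have appeared
recently~\cite{CIMY26,Car26}, and computing Hamming distances is equivalent to a variant of
3SUM~\cite{CJWX23}. The exponents obtained there are above $1.9$, and we do not use these results.

\paragraph{Overview of the techniques.}
We follow the dichotomy above, and our main step is a search procedure for the kernel
of~\cite{GU17}. In the kernel, the number of matches is a piecewise linear function of the alignment
with up to $\Theta(k^2)$ breakpoints, and evaluating it once takes $\tO(k)$ time. A Grover search
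over the breakpoints would take $\tO(k^2)$ time, and a search over the alignments
$\tO(k\sqrt{m})$ time, so neither gains anything.

The second differences allow us to do better. For the price of one evaluation we can sweep over a
whole \emph{slab}, which is an interval with $\bigo(k)$ alignments and $\bigo(k)$ breakpoints. There
are only $\bigo(m/k+k)$ slabs, and the $i$-th slab can be located in $\tO(k)$ time without looking
at the others. A search over the slabs therefore takes $\tO(\sqrt{km}+k^{3/2})$ time. Moving the
letters with more than $m^{2/3}$ runs to convolution gives the term $km^{1/3}$. Searching over
groups that are processed classically is a familiar pattern in quantum
algorithms~\cite{BDH05,AL20}. What is new here is a partition of the kernel that makes it applicable.

We also have to reach the kernel, and to handle the other side of the dichotomy, in only
$\tO(\sqrt{km})$ time. To filter the alignments we sample residue classes modulo random primes, as
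in~\cite{CFPSS16,CGKKP20}, and apply quantum exact matching to the samples. To support kangaroo
jumps we blank out the residue classes that cannot contain a mismatch, an idea taken
from~\cite{KNW24,KNW25}. We show directly that what remains has few distinct substrings. It can
then be learned by the quantum Lempel--Ziv algorithm of~\cite{GJKT24}, and no equations need to be
solved.

\section{Upper bound}

Strings are indexed from $0$ and their letters come from $\{1,\ldots,n^{\bigo(1)}\}$. We assume
$1\le k\le m\le n$. For a pattern $P$, a text $T$ and a \emph{shift} $0\le s\le n-m$, we write
$d(s)=\ham(P,T[s\dd s+m))$.

The model is that of~\cite{JN23,GJKT24,KNW25}. The input is given by a quantum oracle, and time
counts queries, elementary gates and random access gates. In particular, a classical procedure can
be run in superposition with polylogarithmic overhead. The notation $\tO$ hides powers of $\log n$.
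High probability means $1-n^{-c}$ for an arbitrarily large constant $c$. This section proves the
following.

\begin{theorem}
\label{thm:main}
There is a quantum algorithm that, with high probability, either finds a shift $s$ minimizing $d(s)$
together with $d(s)$, or correctly reports that $d(s)>k$ for all $s$. It makes $\tO(\sqrt{kn})$
queries and runs in time $\tO(\sqrt{kn}+\sqrt{n/m}\cdot\min\{k^{3/2},km^{1/3}\})$.
\end{theorem}

We use the published results listed below. A \emph{parsing} of a string splits it into phrases, each
of which is a single letter or a copy of a substring that starts earlier. The LZ77 factorization is
the greedy parsing, and it has the smallest possible number of phrases. A longest common extension
(LCE) query asks for the length of the longest common prefix of two suffixes.

\begin{fact}
\label{fact:tools}
The following hold, where all quantum algorithms succeed with high probability.
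\begin{enumerate}[(a)]
\item \label{f:search} \cite{Gro96,BBHT98,DH96} Let $f$ be a function on $N$ elements, computed by a
classical or a bounded-error quantum procedure. An element minimizing $f$ can be found with
$\tO(\sqrt{N})$ evaluations of $f$. If $f$ is a predicate that holds for at most $h$ elements, where
$h\ge1$, then all of them can be listed with $\tO(\sqrt{hN})$ evaluations. The time overhead is
$\tO(1)$ per evaluation.
\item \label{f:exact} \cite{RV03} A quantum algorithm decides in $\tO(\sqrt{|Y|})$ time whether a
string $X$ occurs in a string $Y$.
\item \label{f:lz} \cite{GJKT24} A quantum algorithm computes the LZ77 factorization of a string of
length $N$ in $\tO(\sqrt{zN})$ time, where $z$ is the number of phrases.
\item \label{f:lce} \cite{I17,KK20} From an LZ77 factorization with $z$ phrases one can build, in
$\t{}\tO(z)$ classical time, a structure that answers LCE queries in $\tO(1)$ time.
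\item \label{f:delta} \cite{RRRS13,KNP23} If a string of length $N$ has at most $\delta\lambda$
distinct substrings of length $\lambda$ for every $\lambda\ge1$, then its LZ77 factorization has
$\bigo(\delta\log N)$ phrases.
\item \label{f:fw} \cite{FW65} If a string of length at least $p+q$ has periods $p$ and $q$, then it
has period $\gcd(p,q)$. As a well-known consequence, if $|Y|\le2|X|$, then the occurrences of $X$ in
$Y$ form an arithmetic progression.
\end{enumerate}
\end{fact}

Divide the shifts into $\bigo(n/m)$ intervals of at most $m/4+1$ shifts each. For one interval we
will compute $\min\{k+1,\min_s d(s)\}$, and a shift attaining this value if it is at most $k$, using
\begin{equation}
\label{eq:goal}
\tO(\sqrt{km})\ \text{queries}\qquad\text{and}\qquad
\tO\big(\sqrt{km}+\min\{k^{3/2},km^{1/3}\}\big)\ \text{time.}
\end{equation}
We stop the computation if it exceeds these bounds, which is unlikely to happen. Once its
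measurements are deferred, it is a bounded-error procedure for a function of the interval.
Theorem~\ref{thm:main} then follows by applying Fact~\ref{fact:tools}(\ref{f:search}) to this
function and running the procedure again on the best interval.

From now on, therefore, $|T|=m+r$ with $r\le m/4$, and the shifts are $0,\ldots,r$. Logarithmic
factors and error probabilities still refer to the original $n$. Our first step is a fast test that
tells small distances from large ones.

\begin{lemma}
\label{lem:filter}
There is $K=\bigo(k\log n)$ with $K\ge k$ such that the following holds. In $\tO(\sqrt{km})$ time we
can build a table that defines a set $S$ of shifts. Membership in $S$ can be decided from the table
in $\tO(1)$ classical time and, with high probability,
\[
\{s: d(s)\le k\}\ \subseteq\ S\ \subseteq\ \{s: d(s)\le K\}.
\]
\end{lemma}

\begin{proof}
There is a constant $c$ such that, for all $Q\ge2$ and $0<|x|<m$, a uniformly random prime from
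$[Q,2Q]$ divides $x$ with probability at most $c\log m/Q$. Set $\mu=\lceil1+c\log m\rceil$,
$Q=8\mu k$ and $K=8Q$. If $m<8Q$, we let $S$ contain all shifts. So assume that $m\ge8Q$.

A \emph{test} consists of a random prime $p\in[Q,2Q]$ and a random residue $0\le\rho<p$. It rejects
a shift $s$ if $P[j]\ne T[j+s]$ for some $j\equiv\rho\pmod p$. If $d(s)\le k$, this happens with
probability at most $k/Q=1/(8\mu)$.

Now let $d(s)\ge Q$ and fix $Q$ mismatching positions of $P$. Let $C$ be the number of ordered pairs
of these positions, not necessarily distinct, that are congruent modulo $p$. Then
$\mathbb{E}[C]\le Q+Qc\log m\le\mu Q$. By the Cauchy--Schwarz inequality the positions occupy at
least $Q^2/C$ residues, and by convexity $\mathbb{E}[Q^2/C]\ge Q/\mu$. As $p\le2Q$, the test rejects
$s$ with probability at least $1/(2\mu)$.

We draw $\Theta(\mu\log n)$ independent tests, and let $S$ consist of the shifts rejected by at most
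a $1/(4\mu)$ fraction of them. Both inclusions follow from the Chernoff bound.

It remains to tabulate one test. Let $X=P[\rho]P[\rho+p]\cdots$, and let $Y_i=T[i]T[i+p]\cdots$ for
$0\le i<p$. The test accepts $s$ exactly when $X$ occurs in $Y_{(\rho+s)\bmod p}$ at position
$\lfloor(\rho+s)/p\rfloor$. Since $m/p\ge4$, we have $|Y_i|\le5m/(4p)+1\le2(m/p-1)\le2|X|$. By
Fact~\ref{fact:tools}(\ref{f:fw}), the occurrences of $X$ in $Y_i$ are determined by the first, the
second and the last one. We find these by binary search with Fact~\ref{fact:tools}(\ref{f:exact}).
Over all $i$, this takes $\tO(p\sqrt{m/p})=\tO(\sqrt{km})$ time.
\end{proof}

We call the elements of $S$ \emph{candidates}. The smallest and the largest candidate can be found
in $\tO(\sqrt{m})$ time, and if there is none, we stop. Otherwise we trim $T$ and renumber the shifts
so that $\min S=0$ and $\max S=r$. If $r=0$, we list the at most $K$ mismatches of the only candidate
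in $\tO(\sqrt{km})$ time and stop. So let $r>0$.

We search the $\bigo(km)$ pairs $(s,\ell)$ with $1\le\ell\le k$ for one with $s\in S$ and
$s+\ell\in S$. This takes $\tO(\sqrt{km})$ time and leaves us in one of two cases:
\begin{itemize}
\item any two candidates differ by more than $k$, or
\item we know two candidates that differ by some $\ell\le k$.
\end{itemize}

\paragraph{No two close candidates.}
Here we verify candidates one at a time, which requires the following preprocessing.

\begin{lemma}
\label{lem:verify}
In $\tO(\sqrt{km})$ time we can build a structure that, given $s\in S$, computes $d(s)$ in $\tO(k)$
classical time and without queries to the input.
\end{lemma}

\begin{proof}
Start with $A=\{0,r\}$. As long as some candidate is not divisible by $\gcd(A)$, find one and add it
to $A$. Each addition at least halves $\gcd(A)$. So after $\tO(\sqrt{m})$ time we have
$A\subseteq S$ with $|A|=\bigo(\log m)$, and $g=\gcd(A)$ divides every candidate. Next, list the set
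\[
B=\{j: P[j]\ne T[j+a]\text{ for some }a\in A\}.
\]
Since $|B|\le K|A|$, this takes $\tO(\sqrt{km})$ time. Using the shifts $a$ and $0$, we see that
\begin{equation}
\label{eq:step}
P[j]=T[j+a]=P[j+a]\qquad\text{whenever $a\in A$ and $j,\,j+a\in[0,m)\setminus B$.}
\end{equation}

For $M\ge m/2$, let $G_M$ be the graph on $\{0,\ldots,M-1\}$ with edges $\{i,i+a\}$ for
$a\in A\setminus\{0\}$. Its components are exactly the residue classes modulo $g$. To see this,
label every vertex with its component. The sequence of labels has every $a\in A\setminus\{0\}$ as a
period, and $a\le m/4\le M/2$. Hence it has period $g$ by Fact~\ref{fact:tools}(\ref{f:fw}).
Conversely, edges only join vertices that are congruent modulo $g$.

Call a residue class modulo $g$ \emph{active} if it contains an element of $B$. Let $P^\circ$ and
$T^\circ$ be obtained from $P$ and $T$ by writing $0$ at every position whose class is not active.
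We keep a sorted list of the active classes, so a letter of $P^\circ$ or $T^\circ$ can be obtained
with $\bigo(1)$ queries in $\tO(1)$ time.

\emph{Distances are preserved.} Consider a class that is not active. By \eqref{eq:step} and the
connectivity of the class in $G_m$, the pattern has the same letter at all of its positions. Every
text position in the class is aligned, by the shift $0$ or the shift $r$, with a pattern position in
the class. That position is not in $B$, so the text has this letter too. A candidate is divisible by
$g$, so it only aligns positions from the same class. Consequently,
\begin{equation}
\label{eq:same}
\ham(P^\circ,T^\circ[s\dd s+m))=d(s)\qquad\text{for every } s\in S.
\end{equation}

\emph{The new strings are compressible.} We count the distinct substrings of $P^\circ$ of length
$\lambda$. For $\lambda>m/2$ there are fewer than $2\lambda$ of them. For $\lambda\le m/2$, let
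$M=m-\lambda+1$ and associate the word $P^\circ[i\dd i+\lambda)$ with the vertex $i$ of $G_M$. Call
$i$ \emph{dirty} if $[i,i+\lambda)$ intersects $B$. There are at most $\lambda|B|$ dirty vertices.
By \eqref{eq:step}, and because $g$ divides every $a\in A$, two adjacent vertices that are not dirty
have the same word. There are two kinds of components.

Suppose that the component of $i$ contains a dirty vertex. If $i$ is not dirty, follow a shortest
path from $i$ to a dirty vertex and stop one step before its end. The word does not change on the
way. So the word of $i$ is the word of a dirty vertex or of a neighbor of one. This accounts for at
most $(2|A|+1)\lambda|B|$ words.

If the component of $i$ contains no dirty vertex, then all its vertices have the same word. This
word is $0^\lambda$ unless $i\equiv b-o\pmod g$ for some $b\in B$ and $0\le o<\lambda$, which holds
for at most $\lambda|B|$ components.

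In total there are at most $(2|A|+2)\lambda|B|+1=\tO(k\lambda)$ words. By
Fact~\ref{fact:tools}(\ref{f:delta}), $P^\circ$ has a parsing with $\tO(k)$ phrases. The string
$T^\circ$ consists of $T^\circ[0\dd m)$ followed by a suffix of $T^\circ[r\dd r+m)$. By
\eqref{eq:same}, each of these two windows differs from $P^\circ$ in at most $K$ positions. So
$\bigo(K)$ further phrases extend the parsing to the concatenation $P^\circ T^\circ$.

We compute the LZ77 factorization of $P^\circ T^\circ$ in $\tO(\sqrt{km})$ time with
Fact~\ref{fact:tools}(\ref{f:lz}), and build the structure of Fact~\ref{fact:tools}(\ref{f:lce}).
Given $s\in S$, we jump from one mismatch of $P^\circ$ and $T^\circ[s\dd s+m)$ to the next. By
\eqref{eq:same}, this yields $d(s)$ after at most $K+1$ LCE queries.
\end{proof}

Split the shifts into $\bigo(m/k)$ groups of at most $k$ consecutive shifts. In the present case a
group contains at most one candidate. We can find it by scanning the group and verify it with
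Lemma~\ref{lem:verify}, all in $\tO(k)$ time. Minimum finding over the groups takes
$\tO(\sqrt{m/k}\cdot k)=\tO(\sqrt{km})$ time. Every shift with $d(s)\le k$ is a candidate, so this
case is solved within \eqref{eq:goal}.

\paragraph{Two close candidates.}
Let $s_0$ and $s_0+\ell$ be candidates, where $1\le\ell\le k$. Note that $\ell\le r\le m/4$. A
\emph{break} of a string $X$ is a position $j<|X|-\ell$ with $X[j]\ne X[j+\ell]$.

\begin{lemma}
\label{lem:breaks}
$P$ has at most $2K$ breaks and $T$ has at most $8K$ breaks.
\end{lemma}

\begin{proof}
The shift $s_0+\ell$ aligns $P[j]$ with $T[j+s_0+\ell]$, and the shift $s_0$ aligns $P[j+\ell]$ with
the same letter. So a break of $P$ causes a mismatch for one of these two shifts, which gives the
first bound. Each of $T[0\dd m)$ and $T[r\dd r+m)$ is obtained from $P$ by at most $K$
substitutions, and a substitution creates at most two breaks. So each has at most $4K$ breaks. The
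two windows overlap in $m-r\ge\ell$ positions, hence any two text positions at distance $\ell$ lie
together in one of them.
\end{proof}

We list the breaks of both strings in $\tO(\sqrt{km})$ time. We read the first $2\ell$ letters of
each string, and the letter at position $j+\ell$ for each break $j$. This determines $P$ and $T$
completely, and we make no further queries.

Next we apply the rearrangement of~\cite{GU17}. Let $w=\lceil|T|/\ell\rceil$, and let $\$$ and $\#$
be two new letters. For $0\le b<w$, define
\begin{align*}
P^\star[aw+b]&=P[a+b\ell]\qquad(0\le a<\ell),\\
T^\star[aw+b]&=T[a+b\ell]\qquad(0\le a<2\ell),
\end{align*}
where positions past the end of $P$ hold $\$$ and positions past the end of $T$ hold $\#$. To a
shift $s$ we assign the alignment $\beta(s)=(s\bmod\ell)\cdot w+\lfloor s/\ell\rfloor$ of $P^\star$
in $T^\star$.

\begin{lemma}[after~\cite{GU17}]
\label{lem:kernel}
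The strings $P^\star$ and $T^\star$ have length $\bigo(m)$ and $\bigo(K)$ runs, and their run-length
encodings can be computed in $\tO(k)$ time. For every $0\le s\le r$, the alignment $\beta(s)$ has
exactly $m-d(s)$ matches.
\end{lemma}

\begin{proof}
We have $|P^\star|=\ell w$ and $|T^\star|=2\ell w\le3m$. Call the $w$ letters with a fixed value of
$a$ a \emph{row}. Within a row, the letter changes only at a break or where the padding begins. A
break of $P$ affects one row of $P^\star$, and a break of $T$ affects at most two rows of $T^\star$.
By Lemma~\ref{lem:breaks} there are $\bigo(K+\ell)=\bigo(K)$ runs, and we obtain them by sorting the
breaks.

Write $s=y+x\ell$ with $0\le y<\ell$, so that $\beta(s)=yw+x<\ell w$. The letter $\$$ matches
nothing. Every other position of $P^\star$ is $aw+b$ for a unique $j=a+b\ell<m$ with $0\le a<\ell$.
It holds $P[j]$ and is aligned with position $(a+y)w+(b+x)$ of $T^\star$. Here $a+y<2\ell$, and
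$b+x<w$ because $(b+x)\ell\le j+s<|T|\le w\ell$. So this position holds
$T[a+y+(b+x)\ell]=T[j+s]$.
\end{proof}

Call an alignment \emph{admissible} if it equals $\beta(s)$ for some $0\le s\le r$. Division by $w$
tests admissibility and recovers $s$ in constant time. It remains to find the admissible alignment
with the most matches.

\begin{lemma}
\label{lem:search}
Suppose that we are given the run-length encodings of strings $P^\star$ and $T^\star$, each of length
$\bigo(m)$ and with at most $R=\bigo(m)$ runs, and a constant-time test for admissibility. Then an
admissible alignment with the largest number of matches, and this number, can be found with high
probability in quantum time $\tO(\sqrt{Rm}+\min\{R^{3/2},Rm^{1/3}\})$.
\end{lemma}

The rest of the section proves this lemma. All runs are taken to be maximal. Set
$t=\min\{R,\lceil m^{2/3}\rceil\}$. A letter is \emph{heavy} if it forms more than $t$ runs in
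$P^\star$, and \emph{light} otherwise. Let $H(\beta)$ and $L(\beta)$ be the numbers of matches of
heavy and of light letters at the alignment $\beta$.

\paragraph{Heavy letters.}
If $t=R$, there are no heavy letters and $H=0$. Otherwise there are at most $R/t$ of them. We then
expand both strings and tabulate $H$ classically, with one convolution per heavy letter. This takes
$\tO(Rm/t)=\tO(Rm^{1/3})$ time. It happens only if $R>m^{2/3}$, and in that case
$Rm^{1/3}\le R^{3/2}$. In both cases, $H(\beta)$ is now available in $\tO(1)$ time.

\paragraph{Light letters.}
We cannot afford to tabulate $L$, so we work with an implicit form of its second differences. Every
run of a light letter creates two signed \emph{marks}:
\begin{itemize}
\item a run $[u,v]$ of $T^\star$ creates a mark with sign $+1$ at $u$ and a mark with sign $-1$ at
$v+1$;
\item a run $[y,z]$ of $P^\star$ creates a mark with sign $+1$ at $-z$ and a mark with sign $-1$ at
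$1-y$.
\end{itemize}
An \emph{event} $e$ is a pair consisting of a text mark and a pattern mark of the same letter. Its
position $\pos(e)$ is the sum of their positions, and $\sgn(e)$ is the product of their signs.

There are at most $2R$ text marks, and each light letter has at most $2t$ pattern marks. So there
are at most $4Rt$ events. Since runs are maximal, the pattern marks of one letter have distinct
positions. Hence at most $2R$ events share a position.

A match between $T^\star[i]$ and $P^\star[j]$ counts towards the alignment $i-j$. This defines
$L(\beta)$ for every integer $\beta$. Two runs of the same letter contribute
\[
\Big(\sum_{i=u}^{v}x^i\Big)\Big(\sum_{j=y}^{z}x^{-j}\Big)
=\frac{(x^u-x^{v+1})(x^{-z}-x^{1-y})}{(1-x)^2}
\]
to the generating function of $L$. Summing over all such pairs and comparing coefficients, we get
\begin{align}
L(\beta)-2L(\beta-1)+L(\beta-2)&=\sum_{e:\ \pos(e)=\beta}\sgn(e),\label{eq:diff}\\
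L(\beta)&=\sum_{e:\ \pos(e)\le\beta}\sgn(e)\,\big(\beta-\pos(e)+1\big).\label{eq:value}
\end{align}
Let $N(\beta)$ denote the number of events with $\pos(e)<\beta$.

\begin{lemma}
\label{lem:events}
After $\tO(R)$ classical preprocessing, we can compute $L(\beta)$ and $N(\beta)$ for any $\beta$ in
$\tO(R)$ time. We can also list the $h$ events with positions in a given interval in $\tO(R+h)$ time.
\end{lemma}

\begin{proof}
For every light letter, we sort its pattern marks by position. Denoting the position and the sign of
a pattern mark by $q$ and $\sigma'$, we store the prefix sums of $\sigma'$ and of $\sigma'q$. Take a
text mark with position $u$ and sign $\sigma$. Its events in a given interval correspond to a
contiguous range of the sorted list, which we find by binary search. This allows us to count and to
list them. Its contribution to \eqref{eq:value} is
\[
\sigma\Big((\beta-u+1)\sum_{q\le\beta-u}\sigma'\ -\sum_{q\le\beta-u}\sigma'q\Big),
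\]
which is read off the prefix sums. We repeat this for each of the at most $2R$ text marks.
\end{proof}

\paragraph{Searching the slabs.}
For alignments $0\le\beta\le|T^\star|-|P^\star|$, let $\Phi(\beta)=\beta+N(\beta)$. This function is
strictly increasing, and its values are nonnegative and bounded by $\bigo(m+Rt)$. The $i$-th
\emph{slab} is the possibly empty interval
\[
\{\beta:\ iR\le\Phi(\beta)<(i+1)R\}.
\]
Thus $\bigo(m/R+t)$ slabs cover all alignments.

\begin{lemma}
\label{lem:slab}
Given $i$, we can find an admissible alignment in the $i$-th slab that maximizes $H+L$, or report
that the slab has no admissible alignment, in $\tO(R)$ classical deterministic time.
\end{lemma}

\begin{proof}
We find the endpoints $\beta_1\le\beta_2$ of the slab, or see that it is empty, by binary search on
$\Phi$. By Lemma~\ref{lem:events} this takes $\tO(R)$ time. From $\Phi(\beta_2)-\Phi(\beta_1)<R$ we
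get both $\beta_2-\beta_1<R$ and $N(\beta_2)-N(\beta_1)<R$. At most $2R$ further events are at
$\beta_2$ itself. So the slab has at most $R$ alignments and fewer than $3R$ events.

We list these events and compute $L(\beta_1-2)$ and $L(\beta_1-1)$, again by
Lemma~\ref{lem:events}. Then \eqref{eq:diff} yields $L(\beta_1),\ldots,L(\beta_2)$ in one pass. We
add $H$ and keep the best admissible alignment.
\end{proof}

We now maximize over the slabs with Fact~\ref{fact:tools}(\ref{f:search}), using
Lemma~\ref{lem:slab} to evaluate each of them. The time is
\[
\tO\big(R\sqrt{m/R+t}\,\big)=\tO\big(\sqrt{Rm}+R\sqrt{t}\,\big)
=\tO\big(\sqrt{Rm}+\min\{R^{3/2},Rm^{1/3}\}\big),
\]
which also covers the cost of the heavy letters. This proves Lemma~\ref{lem:search}. By
Lemma~\ref{lem:kernel} we can apply it with $R=\tO(k)$. So the second case is also solved within
\eqref{eq:goal}, and the proof of Theorem~\ref{thm:main} is complete.

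The threshold does not have to be known in advance. Trying $k=1,2,4,\ldots$ and finally $k=m$ gives
the following.

\begin{corollary}
With high probability, a shift minimizing $d(s)$ can be found within the bounds of
Theorem~\ref{thm:main} for $k=\max\{1,\min_s d(s)\}$. For $n=\bigo(m)$ this is always
$\tO(m^{4/3})$ time.
\end{corollary}

\section{Lower bound}

The matching lower bound is known~\cite{JN23}, and we include the short argument for completeness.
It uses two standard results. First, deciding whether a string of $m$ bits contains at most $k$
ones, for $1\le k\le m/2$, takes $\Theta(\sqrt{km})$ quantum queries~\cite{BBCMW01}. Second,
bounded-error quantum query complexity is multiplicative, up to constant factors, under composition
of Boolean functions~\cite{HLS07,Rei11}.

\begin{theorem}[\cite{JN23}]
\label{thm:lower}
For $1\le k\le m/2$ and $m\le n$, deciding whether $d(s)\le k$ for some shift $s$ takes
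$\Omega(\sqrt{kn})$ quantum queries, even over a binary alphabet.
\end{theorem}

\begin{proof}
Let $h=\lfloor(n+m)/(2m)\rfloor=\Theta(n/m)$. Given $X_1,\ldots,X_h\in\{0,1\}^m$, set
\[
P=0^m,\qquad T=X_1\,1^m\,X_2\,1^m\cdots1^m\,X_h,
\]
and pad $T$ with ones to length $n$. A window of length $m$ intersects at most one block $X_i$. If it
intersects none, it has $m>k$ ones. Otherwise it has at least as many ones as $X_i$, because for
every letter of $X_i$ that it leaves out, it takes in a one. So a shift with $d(s)\le k$ exists if
and only if some $X_i$ has at most $k$ ones. This is the OR of $h$ threshold functions on disjoint
inputs, which takes $\Omega(\sqrt{h}\cdot\sqrt{km})$ queries.
\end{proof}

For $k\le\sqrt{m}$ we have $\sqrt{n/m}\cdot k^{3/2}\le\sqrt{kn}$. Together, Theorems~\ref{thm:main}
and~\ref{thm:lower} give the following.

\begin{corollary}
For $1\le k\le\sqrt{m}$ and $4\le m\le n$, the quantum time complexity of deciding whether the
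pattern occurs in the text with at most $k$ mismatches is $\widetilde\Theta(\sqrt{kn})$.
\end{corollary}

For $\sqrt{m}<k\le m/2$, a gap of $\min\{k/\sqrt{m},\sqrt{k}/m^{1/6}\}$ remains. It cannot be closed
by a better query lower bound, because our algorithm makes only $\tO(\sqrt{kn})$ queries. We leave
open whether $\tO(\sqrt{kn})$ time is achievable in this range.

\end{document}
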